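# A short proof of the spectral theorem for variable-coefficient kinks, in corrected form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alammari and Snelson described how the spectrum of the linearization at a kink changes under small integrable perturbations of the coefficients. We give a short proof using the min–max principle, one scalar Volterra estimate and one integration by parts. As printed, their theorem is false in two respects: the sign conditions need a margin of order $\delta^2$, and three assertions at the threshold need more decay than integrability. We prove every clause, and each correction we make is justified by a counterexample.

## 1. The theorem

### Setting

Let $F\in C^3(\mathbb R)$ be positive on $(a_-,a_+)$, with $F(a_\pm)=F'(a_\pm)=0$ and $F''(a_\pm)=m^2>0$. Fix a kink $S$, so that $S''=F'(S)$ and $S(\pm\infty)=a_\pm$. Put
$$\mathcal L_S=-\partial^2+F''(S),\qquad V=F''(S)-m^2 .$$
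Classically, $|S'|+|V|\le Ce^{-m|y|}$, and $\mathcal L_S$ has a finite number $N$ of eigenvalues below $m^2$.

Write $\|\cdot\|=\|\cdot\|_{L^1}+\|\cdot\|_{L^\infty}$. As in [1, Theorem 1.2], we consider real coefficients $b,c$ and a perturbed kink $T$ such that
$$-T''-bT'-cT+F'(T)=0,\qquad \|b\|+\|c\|+\|T-S\|+\|T'-S'\|\le C_0\delta. \tag{1}$$
The linearization at $T$ is
$$\mathcal L_T=\mathcal L_S-b\,\partial+d,\qquad d=F''(T)-F''(S)-c,\qquad \|d\|\le C\delta .$$
Define
$$A(\phi)=\int\phi\,(d\phi-b\phi')\,dy .$$

A *resonance* is a bounded solution at energy $m^2$ that is not in $L^2$. A resonance $R$ of $\mathcal L_S$ has nonzero limits $R_\pm$ at $\pm\infty$ (see Section 3), and we normalize it by $R_+^2+R_-^2=1$.

Where indicated, we also assume
$$\int |y|\,|c(y)|\,dy\le C_0\delta. \tag{M}$$
This asks nothing more of $b$, and it is automatic when $c=0$.

**Theorem.** There are $c_0,C,\delta_0>0$, depending only on $F,S,C_0$, such that the following hold whenever (1) holds with $0<\delta\le\delta_0$.

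**(a)** The spectrum of $\mathcal L_T$ is real and lies within $c_0\delta$ of $\sigma(\mathcal L_S)$. Both operators have essential spectrum $[m^2,\infty)$.

**(b)** Let $\lambda=m^2-\kappa^2$, $\kappa>0$, be an eigenvalue of $\mathcal L_S$, with $L^2$-normalized eigenfunction $Y$. Then $\mathcal L_T$ has a simple eigenvalue $\lambda'=m^2-k^2$, $k>0$, with
$$|\lambda'-\lambda|\le c_0\delta,\qquad |\lambda'-\lambda-A(Y)|\le C\delta^2 .$$
In particular, $\lambda'-\lambda$ has the sign of $A(Y)$ if $|A(Y)|>C\delta^2$. A corresponding eigenfunction $u$ satisfies
$$|u|+|u'|\le Ce^{-k|y|},\qquad |e^{k|y|}u-e^{\kappa|y|}Y|\le C\delta .$$

**(c)** Suppose that $\mathcal L_S$ has a resonance $R$.

- **(c1)** If $A(R)<-C\delta^2$, then $\mathcal L_T$ has an eigenvalue $m^2-k^2$ with $0<k\le C\delta$. For its eigenfunction $u$, the function $e^{k|y|}(|u|+|u'|)$ is bounded.
- **(c2)** If in addition (M) holds, then $|k+A(R)|\le C\delta^2$, and $u$ can be normalized so that $|u-e^{-k|y|}R|\le C\delta e^{-k|y|}$.
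- **(c3)** If $A(R)>C\delta^2$ and (M) holds, then $\mathcal L_T$ has no resonance and no eigenvalue in $[m^2-c_0\delta,m^2]$.

**(d)** If $\mathcal L_S$ has no resonance and (M) holds, then $\mathcal L_T$ has no resonance and no eigenvalue in $[m^2-c_0\delta,m^2]$.

**(e)** In every case, with or without (M), $\mathcal L_T$ has no eigenvalue in $[m^2-c_0\delta,\ m^2-C\delta^2)$.

### Relation to the printed statement

Theorem 1.2 of [1] asserts the sign criteria with $0$ in place of the margin $C\delta^2$, and it does not assume (M). That version cannot be proved. Section 6 shows that neither the margin nor (M) can be deleted from any clause in which it appears above.

There are two gaps in [1]. Remainders of size $O(\delta^2)$ are dropped when signs are read off. Also, the bound on the term $\mathbf J_2$ in its Lemma 3.3 is not uniform as $k\to0$.

Our theorem covers every $T$ satisfying (1), which is the conclusion of the existence statement [1, Theorem 1.1]. We do not use that statement, and such a $T$ need not exist. For instance, let $c=0$ and let $b\ge0$ be a nonzero test function. Multiplying (1) by $T'$ gives $\int bT'^2=0$, which forces $T$ to be constant.

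### Previous work and what is new

Weakly coupled bound states on the line were studied by Simon [9] and Klaus [6]. For $b=0$ and compactly supported potentials, Klaus [7] obtained the resonance criterion and the asymptotics $k\sim-A(R)$ by the Birman–Schwinger method. Golovaty [4] treated nonlinear dependence on the coupling, also for compact support, using resolvent convergence and quasimodes. The birth of internal modes of solitary waves was described in [5].

The only proof I know in the present setting is the Evans function argument of [1]. It uses separate vector integral equations for $k>0$ and $k=0$, two approximation lemmas and three Wronskian expansions.

The simplification here is to obtain all eigenvalues from min–max. The differential equation is then needed only for an a priori estimate on a solution already known to exist. An integrating factor makes that estimate scalar and lets it cover $k>0$ and $k=0$ together. No Evans function has to be expanded or shown to vanish. The corrections, part (e) and the bound $k\le C\delta$ (in place of $k^2<c_0\delta$) are also new relative to the statement in [1].

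The tools themselves are classical. The substitution $u=e^{-ky}f$ is standard for Jost solutions [2], and cut-off threshold solutions are familiar trial functions [3]. Beyond the facts about $S$ recalled above, we use only the min–max principle and the stability of Fredholm operators under compact perturbations.

## 2. Existence of eigenvalues

Put $H_0=\mathcal L_S-m^2$, $H=\mathcal L_T-m^2$, and $\omega(y)=\exp\int_{-\infty}^y b=1+O(\delta)$. Then
$$H=-\omega^{-1}\partial\,\omega\,\partial+V+d$$
is self-adjoint in $L^2(\omega\,dy)$, with domain $W^{2,2}$ and quadratic form
$$q(v)=\int\omega\,\big(v'^2+(V+d)v^2\big).$$
Since $V,d,b\in L^2$, the operator $(V+d-b\partial)(1-\partial^2)^{-1}$ is Hilbert–Schmidt. Thus $H-z$ is Fredholm exactly when $-\partial^2-z$ is, and $\sigma_{\rm ess}(H)=[0,\infty)$. The same holds for $H_0$.

Let
$$\mu_j=\inf_{\substack{E\subset W^{1,2}\\ \dim E=j}}\ \max_{0\ne v\in E}\ \frac{q(v)}{\int\omega v^2}.$$
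By the min–max principle [8, §XIII.1], the negative $\mu_j$ list the negative eigenvalues of $H$ with multiplicity, and any remaining $\mu_j$ equal $0$. Let $\mu_j^0$ be the corresponding numbers for $H_0$.

With $B=\|V\|_\infty+1$, we have
$$\frac{q(v)}{\int\omega v^2}+B=\frac{\int\omega\,(v'^2+(V+B+d)v^2)}{\int\omega v^2}.$$
Each coefficient on the right is its positive unperturbed value times $1+O(\|b\|_1+\|d\|_\infty)$. Hence, for all $j$,
$$|\mu_j-\mu_j^0|\le C(\|b\|_1+\|d\|_\infty)<c_0\delta, \tag{2}$$
which fixes $c_0$. This proves (a) and produces the eigenvalues in (b).

Now suppose that there is a resonance $R$. Since $R$ is bounded and $R''=VR$, both $R'$ and $R-R_\pm$ decay exponentially at $\pm\infty$. Let $E$ be the span of the $N$ eigenfunctions of $H_0$. For small $\delta$, we have $q(e)\le-\gamma\|e\|_2^2$ on $E$, with a fixed $\gamma>0$.

For $v\in E\oplus\mathbb RR$, integration by parts gives
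$$q(R,v)=\int\omega\,v\,(dR-bR').$$
Therefore, for $e\in E$ and $t\in\mathbb R$,
$$\begin{aligned}q(tR+e)&\le t^2(A(R)+C\delta^2)+C\delta|t|\,\|e\|_2-\gamma\|e\|_2^2\\ &\le t^2(A(R)+C'\delta^2)-\tfrac\gamma2\|e\|_2^2 .\end{aligned}$$
If $A(R)<-C'\delta^2$, then $q$ is negative definite on this $(N+1)$-dimensional space.

It remains so after we multiply the space by $\chi(y/n)$, where $\chi$ is a test function equal to $1$ near $0$ and $n$ is large. Indeed, $q(\chi(\cdot/n)v)\to q(v)$, because $V+d\in L^1$ and the derivative of the cutoff has $L^2$ norm $O(n^{-1/2})$. Together with (2), this shows that
$$A(R)<-C'\delta^2\quad\Longrightarrow\quad -c_0\delta<\mu_{N+1}<0. \tag{3}$$

## 3. One estimate for bounded solutions

For $k\ge0$, call a nonzero bounded solution of $Hu=-k^2u$ a *$k$-mode* of $H$. Resonances, and eigenfunctions with eigenvalue at most $0$, are modes. With $1/0=\infty$, set
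$$\eta(k)=\delta+\int\min(|y|,1/k)\,|d(y)|\,dy\ \le\ C\delta(1+1/k).$$

**Lemma.**

(i) If $\eta(k)<\infty$, a $k$-mode $u$ is unique up to a factor. Moreover, $e^{k|y|}u$ has finite nonzero limits at $\pm\infty$, $e^{k|y|}u'$ is bounded, and $u'\to0$.

(ii) Fix $\kappa\ge0$. There are $\varepsilon_0,C>0$ with the following property. If $H$ has a $k$-mode $u$ and $\varepsilon:=|k-\kappa|+\eta(k)\le\varepsilon_0$, then $H_0$ has a $\kappa$-mode $\phi$. For a fixed normalization of $\phi$, we can normalize $u$ so that
$$\big|e^{k|y|}(u,u')-e^{\kappa|y|}(\phi,\phi')\big|\le C\varepsilon\quad\text{on }\mathbb R. \tag{4}$$

*Proof.* (i) On $y\ge0$, the substitution $u=e^{-ky}f$ turns the equation into
$$f''+(b-2k)f'=(V+d+kb)f. \tag{5}$$
For $0\le y\le t$, define
$$G(y,t)=(V+d+kb)(t)\,\exp\int_y^t(b-2k),\qquad K(y,t)=\int_y^tG(s,t)\,ds .$$
With $r(t)=1+\min(t,1/k)$, we have
$$|G|+|K|\le p(t):=Cr(t)\,(|V|+|d|+k|b|)(t).$$
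The function $p$ is integrable, because $\eta(k)<\infty$ and $kr\le k+1$.

The operator $\mathcal Kf(y)=\int_y^\infty K(y,t)f(t)\,dt$ on $L^\infty(0,\infty)$ has $n$-th power of norm at most $\|p\|_1^n/n!$. So $I-\mathcal K$ has an inverse of norm at most $e^{\|p\|_1}$. The function $f=(I-\mathcal K)^{-1}1$ satisfies
$$f'(y)=-\int_y^\infty G(y,t)f(t)\,dt. \tag{6}$$
Hence it solves (5), with $f\to1$ and $f'\to0$.

Extend $u_+=e^{-ky}f$ to a solution on $\mathbb R$. The second solution $u_+\int^y(\omega u_+^2)^{-1}$, defined for large $y$, is unbounded. Thus every mode is a multiple of $u_+$. By reflection, it is also a multiple of the analogous solution $u_-$ normalized at $-\infty$. This proves (i).

(ii) Let $G_0,K_0,f_0,\phi_\pm$ be the same objects with $(k,b,d)$ replaced by $(\kappa,0,0)$. For $\varepsilon\le1$ we have $\|p\|_1\le C$. The exponentials in $G$ and $G_0$ differ by at most $C\varepsilon(1+t)$, so
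$$|G-G_0|+|K-K_0|\le Cr\,(|d|+k|b|)+C\varepsilon(1+t)^2|V| .$$
The right side has integral $O(\varepsilon)$. Consequently
$$f-f_0=(I-\mathcal K)^{-1}(\mathcal K-\mathcal K_0)f_0=O(\varepsilon),$$
and (6) gives $f'-f_0'=O(\varepsilon)$. This is (4) for $u_+,\phi_+$ on $y\ge0$. Likewise (4) holds for $u_-,\phi_-$ on $y\le0$.

Since a mode exists, the vectors $(u_\pm,u_\pm')(0)$ are parallel. They lie within $C\varepsilon$ of the fixed nonzero vectors $(\phi_\pm,\phi'_\pm)(0)$. If $\varepsilon_0$ is small, the latter must be parallel too. Then $\phi_+=\theta\phi_-$ and $u_+=(\theta+O(\varepsilon))u_-$ for some $\theta\neq0$. So $\phi_+$ is a mode, and (4) holds for $u_+,\phi_+$ on all of $\mathbb R$. ∎

## 4. The role of (M)

We use (M) only through its consequence
$$\int|y|\,|d|\le C\delta,\qquad\text{and hence}\qquad \eta(k)\le C\delta\quad\text{for all }k\ge0. \tag{7}$$
To prove it, put $w=T-S$ and $z=|w|+|w'|$. By (1) and Taylor's formula,
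$$h:=-w''+m^2w=bT'+cT-Vw+O(w^2),\qquad |h|\le C(|c|+\delta e^{-m|y|}+\delta z).$$
Since $w$ is bounded, $w=\frac1{2m}e^{-m|\cdot|}*h$, and so $z\le Ce^{-m|\cdot|}*|h|$. The weight $\rho=\min(|y|,n)$ satisfies $\rho(y)\le\rho(t)+|y-t|$. Therefore
$$\int\rho z\le C\int(1+\rho)|h|\le C\delta+C\delta\int\rho z .$$
Absorb the last term and let $n\to\infty$. Since $|d|\le|c|+C|w|$, this proves (7).

## 5. Proof of the theorem

Let $u,\phi$ be as in part (ii) of the Lemma. Integrating $(\phi'u-\phi u')'$ over $\mathbb R$ gives
$$(\kappa^2-k^2)\int\phi u=\int\phi\,(du-bu'). \tag{8}$$
The boundary terms vanish by part (i). When $k=\kappa=0$, the left side is read as $0$.

**Part (b).** The eigenvalue $\lambda'$ given by (2) is simple by part (i) of the Lemma. Since $\kappa>0$ is fixed, $\varepsilon\le C\delta$. Thus (4) gives both eigenfunction estimates. It also gives $|u-Y|+|u'-Y'|\le C\delta(1+|y|)$. Since $Y$ decays exponentially, (8) becomes
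$$(\lambda'-\lambda)(1+O(\delta))=A(Y)+O(\delta^2).$$
This proves (b).

**Modes near the threshold.** Suppose that $H$ has a $k$-mode $u$ with $\varepsilon=k+\eta(k)\le\varepsilon_0$. By the Lemma with $\kappa=0$, the operator $\mathcal L_S$ has a resonance $R$, and
$$(u,u')=e^{-k|y|}\big((R,R')+O(\varepsilon)\big). \tag{9}$$
The functions $R^2-R_\pm^2$ are integrable on their half-lines, and $R_+^2+R_-^2=1$. Hence (8) becomes
$$-k\,(1+O(\varepsilon))=\int R\,(du-bu'). \tag{10}$$
The right side is $O(\delta)$. After decreasing $\varepsilon_0$ if necessary, we conclude that
$$k\le C_1\delta. \tag{11}$$

**Parts (e) and (c1).** Suppose that $-k^2$ is an eigenvalue of $H$ with $C_2\delta\le k\le\sqrt{c_0\delta}$. Then $\varepsilon\le C\sqrt\delta+C/C_2$. For a large fixed $C_2>C_1$ and small $\delta$, this is at most $\varepsilon_0$, contradicting (11). This proves (e). Part (c1) follows from (3), (e) and part (i) of the Lemma.

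**Parts (d), (c2) and (c3).** Assume (M), and let $u$ be any $k$-mode with $0\le k^2\le c_0\delta$. By (7), $\varepsilon\le C\sqrt\delta\le\varepsilon_0$. So $\mathcal L_S$ has a resonance, which proves (d).

By (7) and (11), in fact $\varepsilon\le C\delta$. Thus (9) is the eigenfunction estimate in (c2). It also gives $|u-R|\le C\delta(1+|y|)$ and, since $yR'$ is bounded, $|u'-R'|\le C\delta$. Inserting these bounds into (10) and using (7), we obtain
$$k=-A(R)+O(\delta^2).$$
This completes (c2). Since $k\ge0$, no such mode exists when $A(R)>C\delta^2$, which is (c3). ∎

## 6. The corrections are necessary

This section is not needed for the proof. Examples 1 and 2 also satisfy the hypothesis of [1, Theorem 1.1], namely that $0$ is not an eigenvalue of $\mathcal L_b=\mathcal L_S-b\partial-c$. To check this we may apply (2) and (b) to $\mathcal L_b$, since their proofs used only $\|b\|+\|d\|\le C\delta$. We ignore positive normalizing factors.

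### Example 1: the margins in (b) and (c1)

For sine-Gordon we have
$$F=1-\cos u,\quad S=4\arctan e^y,\quad V=-2\operatorname{sech}^2y,\quad N=1,\quad Y=\operatorname{sech}y,\quad R=\tanh y .$$
Fix a nonzero $g\ge0$ in $C_c^\infty(0,1)$, and set
$$T=S(\cdot+\delta),\qquad b=-\tau gT,\qquad c=\tau gT',$$
where $\tau>0$ is chosen sufficiently small after $\delta$. Since $bT'+cT=0$, both (1) and (M) hold.

At $\tau=0$ we have $d=V(\cdot+\delta)-V$, so $\int d=0$ and $\int Vd=-\frac12\|d\|_2^2$. Since $Y^2=-V/2=1-R^2$,
$$A(Y)=-A(R)=\tfrac14\|d\|_2^2\asymp\delta^2 .$$
These signs and sizes persist for small $\tau$. The printed theorem therefore predicts that the zero eigenvalue moves up and that a second eigenvalue appears.

Now apply our theorem with $T$ as the reference kink and $\tau$ as the small parameter. The first-order integrals are
$$-\tau\int g\,\phi\,(T'\phi-T\phi'),\qquad \phi=Y(\cdot+\delta)\ \text{ or }\ R(\cdot+\delta).$$
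On $(0,1)$ we have
$$Y(S'Y-SY')>0,\qquad R(S'R-SR')=\tanh y\,\operatorname{sech}^2y\,(2\sinh y-S)<0 .$$
So, for small $\delta$, the integral is a negative multiple of $\tau$ for the eigenfunction and a positive multiple for the resonance. By (2), (b) and (c3), the zero eigenvalue moves *down*, and there is *no* second eigenvalue below $m^2$.

Both predictions fail, and the order $\delta^2$ of these margins is sharp. The same integral with $\phi=Y$ shows that $0$ is not an eigenvalue of $\mathcal L_b$.

### Example 2: condition (M) in (c2), (c3) and (d)

Take any $F$ with $a_+\ne0$ and
$$\beta:=F'''(a_+)-m^2/a_+\ne0 .$$
This includes sine-Gordon and $\phi^4$. Choose a smooth $\psi$ that vanishes on $(-\infty,1]$ and satisfies $\beta\psi(s)=-s^{-3/2}$ for $s\ge2$. We may give $\beta\int\psi$ either sign. Choose $g\in C_c^\infty$ with $\int gS'(S'^2-SS'')\ne0$, which is possible because $S/S'$ is not constant.

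For small $\delta$, and then large $\ell$, put
$$w=\frac\delta\ell\,\psi(y/\ell),\qquad T=S+w,\qquad b=\delta^3gS,\qquad c=-\delta^3gS'+c_1,$$
where $c_1=0$ on $y<\ell$ and $c_1=(F'(T)-F'(S)-w'')/T$ on $y\ge\ell$. Then (1) holds uniformly in $\ell$. The terms containing $g$ move the zero eigenvalue by an amount of order $\delta^3$, while $\|c_1\|_\infty\to0$ as $\ell\to\infty$. So $\mathcal L_b$ is invertible for large $\ell$.

Uniformly on $y\ge\ell$, we have $d=w''/T+(\beta+o(1))w$ as $\ell\to\infty$. In the resonant case it follows that
$$A(R)\to\delta R_+^2\,\beta\int\psi+O(\delta^3).$$
Thus $A(R)$ has order $\delta$ and whichever sign we choose. In all cases, for large $\ell$,
$$V+d\le-\tfrac12\delta\,\ell^{1/2}y^{-3/2}\qquad(y\ge2\ell). \tag{12}$$

*Failure of (c3).* We use the standard scaling argument for slowly decaying potentials [8, §XIII.3]. Fix a nonzero $\chi\ge0$ in $C_c^\infty(2,3)$, and let $\chi_n=\chi(\cdot/n)$. By (12), for some $\gamma>0$ and all large $n$,
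$$q(\chi_n)\le C/n-\gamma\delta(\ell/n)^{1/2}<0 .$$
The functions $\chi_{2^j}$ have disjoint supports. Hence $\mathcal L_T$ has *infinitely many* eigenvalues accumulating at $m^2$ from below, even when $A(R)>0$.

*Failure of (c2).* By (2), all but the first $N$ of these eigenvalues have $k\le C\delta^{3/2}$ when $\ell$ is large. Suppose that one had an eigenfunction with $f=e^{ky}u=R+O(k+\delta)$ on $y\ge0$. Testing (5) against $\chi_\ell$ gives
$$\int(V+d)f\chi_\ell=\int f\,(\chi_\ell''+2k\chi_\ell')=O(\ell^{-1}+k).$$
By (12), the left side has modulus at least a fixed multiple of $\delta$. This is impossible for small $\delta$ and large $\ell$.

*Failure of (d).* The infinitely many eigenvalues contradict (d) as soon as we exhibit a nonresonant $F$ with $\beta\neq0$. Let
$$S(y)=\int_0^y\operatorname{sech}^{1/2}t\,dt,\qquad F(S(y))=\tfrac12\operatorname{sech}y .$$
Then $F''(S)=\frac14-\frac34\operatorname{sech}^2y$, and $F'''(S)\to0$ at $\pm\infty$. Extending $F$ quadratically gives an admissible potential with $\beta=-1/(4a_+)$.

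If $R$ were a resonance, then $z=R'+\frac12R\tanh y$ would be a bounded solution of $z''=\frac14z\operatorname{sech}^2y$. Then $z^2$ is bounded and convex, hence constant, and the equation forces $z=0$. So $R$ is a multiple of $S'\in L^2$, a contradiction.

### Example 3: the margin in (c3), even under (M)

Take $F=1+\cos u$. Its kink is odd, and $V,Y,R$ are as in Example 1. Use the construction of Example 2 with $g=0$ and
$$\psi=\psi_1\cos\theta+\psi_2\sin\theta,$$
where $\psi_1,\psi_2\in C_c^\infty(1,2)$ are linearly independent and $\int\psi_1\ne0$. Extend $w$ oddly and $c$ evenly to $y<0$. Fix a large $\ell$, and then take $\delta$ small. Now (1) and (M) hold, $b=0$, and $d$ is even.

The values of $A(R)$ at $\theta=0$ and $\theta=\pi$ have opposite signs. Let $\theta_0$ be a boundary point of the set where $A(R)>0$. At $\theta_0$ we have $q(R)=A(R)=0$. Also $d\not\equiv0$, since otherwise $|w''|\le C|w|$ would force $w=0$.

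Hence $q(R,v)=\int dRv\ne0$ for some odd test function $v$, and $q(R+tv)<0$ for a suitable $t$. (This device is from [3].) After an even cutoff, we have an odd trial function on which $q$ is negative. It remains so for nearby $\theta$ with $A(R)>0$. It is $q$-orthogonal to the even function $Y$, and $q(Y)<0$. Thus $-c_0\delta<\mu_2<0$, although $A(R)>0$.

## References

1. M. Alammari and S. Snelson, *Linear and orbital stability analysis for solitary-wave solutions of variable-coefficient scalar field equations*, arXiv:2102.07347.
2. P. Deift and E. Trubowitz, *Inverse scattering on the line*, Comm. Pure Appl. Math. 32 (1979), 121–251.
3. J. Goldstone and R. L. Jaffe, *Bound states in twisting tubes*, Phys. Rev. B 45 (1992), 14100–14107.
4. Yu. Golovaty, *On coupling constant thresholds in one dimension*, arXiv:1905.10766; and *Eigenvalues of Schrödinger operators near thresholds: two term approximation*, Methods Funct. Anal. Topology 26 (2020), 76–87.
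5. Yu. S. Kivshar, D. E. Pelinovsky, T. Cretegny and M. Peyrard, *Internal modes of solitary waves*, Phys. Rev. Lett. 80 (1998), 5032–5035.
6. M. Klaus, *On the bound state of Schrödinger operators in one dimension*, Ann. Phys. 108 (1977), 288–300.
7. M. Klaus, *Some applications of the Birman–Schwinger principle*, Helv. Phys. Acta 55 (1982), 49–68.
8. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.
9. B. Simon, *The bound state of weakly coupled Schrödinger operators in one and two dimensions*, Ann. Phys. 97 (1976), 279–288.
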